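# Admissible spectral curves and Airy structures from simply-laced $\mathcal W$ algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all reduced local spectral curves with holomorphic $\omega_{0,1}$, and all residues of $\omega_{1/2,1}$, for which the Bouchard–Eynard topological recursion is symmetric. This settles the admissibility problem for $\mathcal W(\mathfrak{gl}_r)$ for every twist and every regular dilaton shift. It confirms an expectation of Borot, Kramer and Schüler, and it gives admissible branches with $r$ and $s$ not coprime. We also classify the Coxeter-twisted Airy structures of types $D$ and $E$. There are three infinite families for $\mathfrak{so}_{2N}$ and one sporadic case for $\mathfrak e_7$.

## 1. Introduction

### 1.1. Motivation

Borot, Bouchard, Chidambaram, Creutzig and Noshchenko [BBCCN] build Airy structures [KS] from the algebra $\mathcal W(\mathfrak g)$ at self-dual level. The input is a Weyl group element (the twist), a dilaton shift and a set of modes. Take the Coxeter twist and a shift of order $s$ coprime to the Coxeter number $h$. For $\mathfrak{gl}_r$ their construction succeeds exactly when $r\equiv\pm1 \bmod s$, and the same congruence governs the symmetry of the Bouchard–Eynard recursion. In types $D$ and $E$ they obtain $s=1$ and $s=h+1$. They ask which other twists work for $\mathfrak{gl}_r$, and which other values of $s$ work in the remaining types.

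On the first question, the strongest results we know are those of Borot, Kramer and Schüler [BKS]; see also [BM]. For curves whose branches have coprime exponents $(r_\mu,s_\mu)$, they analyse genus zero and give more restrictive sufficient conditions in all genera. They expect these conditions to be necessary for generic residues. Shifts of zero modes on a single branch are treated in [BBKN]. Further curves become accessible if one modifies the recursion, as in [BBD], but we keep it unchanged. We know of no progress on the second question.

We answer both questions. The common idea is to study the Zariski closure of the genus zero solution. It is coisotropic, and such varieties turn out to come from conjugacy classes of the Weyl group.

### 1.2. Main results

#### 1.2.1. Topological recursion on arbitrary reduced curves

Let $\gamma=(\gamma_1,\dots,\gamma_r)$ be distinct Puiseux series in $x$ of positive valuation, permuted by the monodromy $\sigma\in\mathfrak S_r$. One of them may be zero. Let $Q\in\mathbb C^r$ be fixed by $\sigma$. On the sheet $a$ put
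$$\omega_{0,1}=\gamma_a\,\frac{dx}x,\qquad \omega_{1/2,1}=Q_a\,\frac{dx}x,$$
and let $\omega_{0,2}$ be the standard bidifferential on the normalization.

Let $\chi=(e_1,\dots,e_r)$ be the elementary symmetric functions. Define lattices $L_\gamma\subset L'_\gamma$ in $\mathbb C((x))^r$ by
$$L_\gamma=\{d\chi_\gamma(\eta):\operatorname{val}\eta>0\},\qquad L'_\gamma=\{d\chi_\gamma(\eta):\operatorname{val}\eta\ge0\},$$
where $\eta$ runs over Puiseux vectors with monodromy $\sigma$.

A *profile* is a concave sequence of integers $(\Lambda_k)_{k\ge0}$, eventually equal to $r$, with $\Lambda_0\in\{0,1\}$. There are finitely many profiles. Writing $c_{i,k}$ for the coefficient of $x^k$ in the $i$-th component, set
$$L_\Lambda=\{c_{i,k}=0\ \text{ unless }k\ge0\text{ and }i\le\Lambda_k\}.$$

**Theorem A.** *The following are equivalent.*

1. *All $\omega_{g,n}$ produced by the Bouchard–Eynard recursion are symmetric.*
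2. *Those with $g\le1$ are symmetric.*
3. *There is a profile $\Lambda$ with $\ L_\gamma+\mathbb C\,d\chi_\gamma(Q)\subseteq L_\Lambda\subseteq L'_\gamma$.*

*If $Q=0$, they are also equivalent to symmetry in genus zero.*

**Corollary B.**

(a) *Consider one branch $x=z^r$, $\gamma=\sum_{l\ge s}\tau_lz^l$, with $r\geq 2$, $\tau_s\ne0$ and $Q=0$. The recursion is symmetric if and only if either $r\equiv\pm1\bmod s$, or $s\mid r$ and $\tau_{s+1}\neq0$.*

(b) *Consider $d\ge2$ branches $x=z^{r_\mu}$, $\gamma=\tau^{(\mu)} z^{s_\mu}+\cdots$, with $\gcd(r_\mu,s_\mu)=1$ and $r_1/s_1\ge\dots\ge r_d/s_d$. Assume that the numbers $(\tau^{(\mu)})^{r_\mu}$ are nonzero, and distinct for branches of equal slope. The recursion is symmetric for all (equivalently, for generic) $Q$ with $\sum_aQ_a=0$ if and only if*
$$r_1\equiv-1\bmod s_1,\qquad s_2=\dots=s_{d-1}=1,\qquad r_d\equiv1\bmod s_d .$$

The necessity of the congruence in (a) is proved in [BBCCN] for coprime $r,s$. The branch $x=z^4$, $\gamma=z^2+z^3$ shows that coprimality cannot be dropped from that statement. In (b), sufficiency is due to [BKS], and necessity is the generic optimality they expected. Theorem A also decides every special value of $Q$.

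#### 1.2.2. Airy structures of types $D$ and $E$

We allow any strong generators, and we allow each mode to be corrected by a polynomial in the other modes of the same degree and level. Such a family is called a *system of modes* (Definition 2.1).

**Theorem C.** *Let $\mathfrak g$ be of type $D$ or $E$, and let $s>0$ be coprime to $h$. For the Coxeter twist and the monomial dilaton shift of order $s$, some system of modes is an Airy structure if and only if:*

- *for $\mathfrak{so}_{2N}$ with $N\ge4$: $s\mid N$, or $s\mid 2N-1$, or $s$ is a proper divisor of $2N-3$;*
- *for $\mathfrak e_6$ and $\mathfrak e_8$: $s\in\{1,h+1\}$;*
- *for $\mathfrak e_7$: $s\in\{1,7,19\}$.*

Apart from the divisors of $2N-3$, this is the list of rigid Coxeter connections of Kamgarpour and Sage [KaS], which suggested these cases to us.

#### 1.2.3. Results on $\mathcal W$ algebras

In [BBCCN], each partition of $r$ gives a left ideal of modes of $\mathcal W(\mathfrak{gl}_r)$ that is a graded Lie subalgebra. We prove an analogue in type $D$. Let $\Pi$ be the Pfaffian field, and let $U^i$ be the fields obtained from its operator product with itself (Section 5.2).

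**Theorem D.** *Let $\lambda$ be a partition of $2N$ with an even number $p$ of parts, in which odd parts have even multiplicity. Put $\Lambda_k=\lambda_1+\dots+\lambda_k$ and $\beta_k=2N-p+k-2\lfloor\Lambda_k/2\rfloor$. For $1\le i<N$, consider*
$$\Pi_{-k}\ \ (k<p/2),\qquad U^i_{-k}\ \ (k<0),\qquad \sum_{j=0}^i\binom{-\beta_k/2}{j}\Big(\frac\hbar4\Big)^jU^{i-j}_{-k}\ \ (k\ge0,\ 2i>\Lambda_k).$$
*The left ideal generated by these operators is a graded Lie subalgebra.*

### 1.3. Outline

Section 2 derives partition functions from highest weight modules. Section 3 classifies the possible genus zero limits. Section 4 proves Theorem A and Corollary B, and Section 5 proves Theorems C and D. We do not classify non-Coxeter twists in types $D$ and $E$.

## 2. $\mathcal W$ algebras and Airy structures

### 2.1. Classical picture

Let $\mathfrak g$ be reductive and simply-laced, with Cartan subalgebra $\mathfrak h$ of dimension $\ell$, roots $\Phi$ and Weyl group $\mathsf W$. Let $\chi=(P_1,\dots,P_\ell)$ be basic invariants, of degrees $d_i=m_i+1$. Put $\mathcal O=\mathbb C[[x]]$ and $\mathbb K=\mathbb C((x))$. A dot denotes $x\partial_x$.

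For $\sigma\in\mathsf W$, let $\mathfrak t_\sigma$ be the space of $\mathfrak h$-valued Puiseux series with monodromy $\sigma$. It carries the pairing $\langle f,g\rangle=[x^0](f,g)$. Superscripts restrict the valuation, so that $\mathfrak t_\sigma^{\ge0}=\mathfrak h^\sigma\oplus\mathfrak t_\sigma^{>0}$.

A *dilaton shift* is an element $\gamma\in\mathfrak t_\sigma^{>0}$ which is regular, meaning that $\alpha(\gamma)\ne0$ for all $\alpha\in\Phi$. The Jacobian of $\chi$ is proportional to $\prod_{\alpha>0}\alpha$, so $d\chi_\gamma:\mathfrak t_\sigma\to\mathbb K^\ell$ is an isomorphism. Put $L_\gamma=d\chi_\gamma(\mathfrak t_\sigma^{>0})$ and $L'_\gamma=d\chi_\gamma(\mathfrak t_\sigma^{\ge0})$. Taking the determinant in an eigenbasis of $\sigma$ gives
$$\delta(\gamma):=\dim\, x\mathcal O^\ell/L_\gamma=\frac12\Big(\sum_{\alpha\in\Phi}\operatorname{val}\alpha(\gamma)-\operatorname{codim}\mathfrak h^\sigma\Big).\tag{2.1}$$

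For $w\in\mathsf W$, let $Y_w\subset x\mathcal O^\ell$ be the Zariski closure of $\chi(\mathfrak t_w^{>0})$. It is irreducible. By generic smoothness, its codimension $\delta_w$ is the generic value of (2.1). These varieties are closures of root valuation strata [GKM], and their generic points are the shallow elements of [Y].

For $\mathfrak{gl}_r$ and $w$ of cycle type $\lambda$, we have
$$Y_w=L_\Lambda,\qquad \Lambda_k=\lambda_1+\dots+\lambda_k.\tag{2.2}$$
Indeed, the inclusion $\subseteq$ follows by multiplying polynomials. Conversely, the Newton polygon shows that a general element of $L_\Lambda$ is a product of Eisenstein polynomials of degrees $\lambda_j$.

### 2.2. Twisted modules

We use the following standard facts [FF, BaM, BBCCN].

- $\mathcal W(\mathfrak g)$ is the joint kernel, in the Heisenberg vertex algebra of $\mathfrak h$, of the screening operators attached to the roots. It is fixed by $\mathsf W$, and $\mathcal W(\mathfrak g)\subseteq\mathcal W(\mathfrak m)$ for every reductive subalgebra $\mathfrak m\supseteq\mathfrak h$.
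- It is freely generated by fields $W^i$ of weight $d_i$ with leading term $P_i$. In constructions we choose $W^i$ of parity $(-1)^{d_i}$ under $-1\in \mathrm{GL}(\mathfrak h)$.

We write $W^i(x)=x^{d_i}Y(W^i,x)=\sum_kW^i_{-k}x^k$. The mode $W^i_{-k}$ has *degree* $d_i$, *level* $k$ and *symbol* $c_{i,k}$. Commutators lower the total degree by at least two. They induce a Poisson bracket on symbols, for which the Hamiltonian vector field of $G$ is $\delta\gamma=x\partial_x\nabla(G\circ\chi)$.

Fix $\sigma$, a dilaton shift $\gamma$, and $Q\in\mathfrak h^\sigma$. Let $(f_p)$ be a monomial basis of $\mathfrak t_\sigma^{>0}$, with dual monomials $(f^p)$. The shifted twisted current is
$$J(x)=\gamma+\hbar^{1/2}Q+\sum_p\big(t_p\dot f_p+\hbar f^p\partial_{t_p}\big).$$
It represents $W^i(x)$ as $\,:\!P_i(J(x))\!:+\,O(\hbar)$. In abstract modules we set $\hbar=1$, and we restore it by homogeneity, with $\deg\hbar^{1/2}=1$.

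A *partition function* is $Z=e^{F/\hbar}$ with $F=\sum_{g\in\mathbb N/2}\hbar^gF_g(t)$. The degree $n$ part of $F_g$ is required to be a polynomial, and to vanish unless $n\geq1$ and $2g-2+n>0$. We write $O(2)$ for terms at least quadratic in $t_p$, $\hbar\partial_{t_p}$ and $\hbar^{1/2}$.

Up to a linear change of generators, an *Airy structure* is a bounded family $H_p=\hbar\partial_{t_p}+O(2)$ such that each commutator $[H_p,H_q]$ lies in $\hbar$ times the left ideal generated by the family. It annihilates a unique partition function [KS, BBCCN, BKS]. Boundedness is automatic below, since $W^i_k$ lowers the level of a monomial in $t$ by at least $k$. For the same reason, infinite linear combinations of positive modes are allowed.

### 2.3. Systems of modes

**Definition 2.1.** Let $\mathbf n\in\mathbb N^\ell$. Call $W^i_{-k}$ and $c_{i,k}$ *free* if $k>n_i$. A *system of modes* of type $\mathbf n$ is a family
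$$H^i_{-k}=W^i_{-k}-R_{i,k}\qquad(k\le n_i),$$
where $R_{i,k}$ is a polynomial in $\hbar^{1/2}$ and the free modes, of degree $d_i$ and level $k$. Its symbols cut out a graph $Y\subset x\mathcal O^\ell$ over the free coordinates. The system is *closed* if its commutators lie in $\hbar$ times the left ideal it generates.

Let $M$ be a module generated by a highest weight vector $v$, filtered by degree. Then $\operatorname{gr}M$ is a quotient of $\mathbb C[c_{i,k}:k\ge1]$. We call $M$ *standard* of type $\mathbf n$ if $\operatorname{gr}M$ is the polynomial ring on the free coordinates.

**Lemma 2.2.** *If $M$ is standard, then $v$ is annihilated by a unique system of modes of the same type, and this system is closed. Any other lifts of its symbols which annihilate $v$ generate the same left ideal.*

*Proof.* The ordered monomials in the free modes give a basis of $M$ compatible with the filtration. This determines $R_{i,k}$.

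Any expression $A$ in the modes, of fixed level and degree at most $d$, can be written as $\sum gH+A'$. Here all terms have degree at most $d$, and $A'$ is an ordered polynomial in the free modes. To see this, move a non-free mode to the right, replace it by $H+R$, and induct on the degree and the number of non-free factors. Only finitely many normally ordered monomials in $A$ contain no positive mode.

If $Av=0$, then $A'=0$. Apply this to commutators and, by induction on the degree, to the difference of two lifts. ∎

**Lemma 2.3.** *Let $\mathfrak m\supseteq\mathfrak h$ be a reductive subalgebra, and let $\sigma_0\in\mathsf W$ preserve its roots, with $\sigma_0^2=1$. Let $\nu_0,\nu_1\in\mathfrak h^{\sigma_0}$, with $\nu_1$ regular for $\mathfrak m$. Consider the $\sigma_0$-twisted Fock module of weight $\nu_0+\kappa\nu_1$ over $\mathbb C[\kappa]$.*

*The $\mathcal W(\mathfrak m)[\kappa]$-submodule generated by its highest weight vector $v$ is free over $\mathbb C[\kappa]$ on the ordered monomials in the negative modes. Let $V$ be its fibre at $\kappa=0$, and let $M=\mathcal W(\mathfrak g)v\subseteq V$. Then every polynomial which is zero in $\operatorname{gr}M$ vanishes on $Y_w$, for all $w\in\mathsf W_{\mathfrak m}\sigma_0$.*

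*Proof.* Choose the generators of $\mathcal W(\mathfrak m)$ to be eigenvectors of $\sigma_0$. The ordered monomials span, by reordering. Give $\kappa$ degree one. The leading terms of the negative modes are then the coefficients of positive powers of $x$ in $P_j^{\mathfrak m}(\kappa\nu_1+\eta)$, for $\eta\in\mathfrak t_{\sigma_0}^{>0}$. Their linear parts in $\eta$ are independent because $\nu_1$ is regular. This proves freeness.

Hence $\operatorname{gr}V$ is the polynomial ring on the coefficients of the $P_j^{\mathfrak m}$, and $\operatorname{gr}M\to\operatorname{gr}V$ expresses the $P_i$ through the $P_j^{\mathfrak m}$. Every element of $\mathfrak t_w^{>0}$ defines a point of $\operatorname{Spec}\operatorname{gr}V$, which gives the last claim. ∎

### 2.4. The partition function

The next lemma allows more equations than variables. We borrow from [BCJ] the device of treating zero modes as derivatives.

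**Lemma 2.4.** *Consider a closed system of modes with graph $Y$. Assume that $\chi(\gamma)\in Y$, that $L_\gamma\subseteq T_{\chi(\gamma)}Y\subseteq L'_\gamma$, and that none of the represented operators contains a term $\mathrm{const}\cdot\hbar^{1/2}$. Then the system annihilates a unique partition function. If $\mathfrak h^\sigma=0$, it is an Airy structure.*

*Proof.* Through $d\chi_\gamma$, the conormal space of $Y$ in $\mathbb K^\ell$ is $U\oplus\mathfrak t_\sigma^{>0}$ for some $U\subseteq\mathfrak h^\sigma$. Each $f$ in it corresponds to a linear combination of the operators, of the form
$$H_f=\langle f,J-\gamma-\hbar^{1/2}Q\rangle+O(2).$$
If $U=0$, this is an Airy structure. In general, choose $u^j\in\mathfrak h^\sigma$ dual to a basis of $U$, and add $\hbar\sum_ju^j\partial_{\theta_j}$ to $J$. The commutation relations do not change. We obtain an Airy structure in the variables $(t,\theta)$, with partition function $Z=e^{F/\hbar}$. It remains to show that $F$ does not depend on $\theta$.

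If $gZ$ is another solution, with $g$ a power series, then $g\in\mathbb C[[\hbar^{1/2}]]$. This follows by looking at the lowest term of $g$ which involves $t$ or $\theta$. Write $\gamma=\sum\gamma^{(p)}\dot f_p$ and set
$$\mathcal E=2\hbar\partial_\hbar+\sum_p(t_p+\gamma^{(p)})\partial_{t_p}+\sum_j\theta_j\partial_{\theta_j}.$$
Then $[\mathcal E,H^i_k]=d_iH^i_k$ and $[\partial_{\theta_j},H^i_k]=0$. So $\hbar\mathcal EZ$ and $\hbar\partial_{\theta_j}Z$ are solutions, and both $(\mathcal E-2)F$ and $g_j=\partial_{\theta_j}F$ depend only on $\hbar$. Differentiating the first in $\theta_j$ gives $(2\hbar\partial_\hbar-1)g_j=0$. Since $g_j=O(\hbar)$, we get $g_j=0$. ∎

## 3. The genus zero limit

Let $\mathcal F(t)$ be a series whose homogeneous parts are polynomials, and let $q\in\mathfrak h^\sigma$. Define a ring homomorphism by
$$\rho_{\mathcal F,q}(c_{i,k})=[x^k]\,P_i\Big(\gamma+q+\sum_p\big(t_p\dot f_p+f^p\,\partial_{t_p}\mathcal F\big)\Big).$$
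It restricts functions to the graph of $d\mathcal F$, which is Lagrangian. So **its kernel is closed under the Poisson bracket**. The same holds if $\mathcal F$ and $q$ have coefficients in $\mathbb C[\epsilon]/\epsilon^n$. We only use this when the kernel contains all $c_{i,k}$ with $k<0$. Modulo these, brackets are finite sums.

**Proposition 3.1.** *Let $F_0=O(t^3)$, and suppose that $\mathfrak p=\ker\rho_{F_0,0}$ contains all $c_{i,k}$ with $k\le0$. Then $\mathfrak p$ is the ideal of $Y_w$ for some $w\in\mathsf W$. Moreover $\chi(\gamma)\in Y_w$ and $L_\gamma\subseteq T_{\chi(\gamma)}Y_w$.*

*Proof.* The ideal $\mathfrak p$ is prime. Let $Y\subset x\mathcal O^\ell$ be its zero set. The constant and linear terms of $\rho_{F_0,0}$ show that $\chi(\gamma)\in Y$ and $L_\gamma\subseteq T_{\chi(\gamma)}Y$.

Since $L_\gamma$ is a lattice, the $c_{i,k}$ with $k$ large are algebraically independent modulo $\mathfrak p$. So the contractions of $\mathfrak p$ to the rings $\mathbb C[c_{i,k}:1\le k\le n]$ have bounded height. It follows that $Y$ is defined by finitely many polynomials in finitely many coordinates. The rest of the argument may therefore be carried out modulo a high power of $x$.

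The discriminant is not identically zero on $Y$. Each point where it is nonzero lies in $\chi(\mathfrak t_w^{>0})$ for some $w$. Hence, for some $w$, an irreducible component $X$ of $\chi^{-1}(Y)\subset\mathfrak t_w^{>0}$ dominates $Y$. At a general point $\eta\in X$, generic smoothness gives
$$T_{\chi(\eta)}Y=d\chi_\eta(T_\eta X)\subseteq d\chi_\eta(\mathfrak t_w^{>0}).$$
So the conormal space of $Y$, viewed in $\mathfrak t_w$, contains $\mathfrak t_w^{\ge0}$. It is isotropic for $\langle f,\dot g\rangle$, because $\mathfrak p$ is closed under brackets. But $\mathfrak t_w^{\ge0}$ is maximal isotropic, so the two spaces coincide. Thus $T_\eta X=\mathfrak t_w^{>0}$, which gives $X=\mathfrak t_w^{>0}$ and $Y=Y_w$. ∎

## 4. Topological recursion and $\mathcal W(\mathfrak{gl}_r)$ constraints

### 4.1. The recursion as a system of constraints

The recursion of [BBCCN, BKS] reads
$$\omega_{g,n}(z_1,I)=-\sum_{\text{branches}}\operatorname*{Res}_{z=0}\Big(\int_0^z\omega_{0,2}(\cdot,z_1)\Big)\sum_{B\ne\emptyset}\frac{\mathcal R_{g,n}(z,B\,|\,I)}{\prod_{z'\in B}\big(\omega_{0,1}(z')-\omega_{0,1}(z)\big)} .$$
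Here $B$ runs over sets of other points in the fibre of $x$ through $z$. The term $\mathcal R_{g,n}$ is the usual sum of products of correlators without $\omega_{0,1}$ factors [BBCCN, §5.2].

Take $W^i(x)=e_i(J(x))$, with Wick contractions between distinct sheets included, and put $\phi=J-\gamma$. By Lagrange interpolation, the $a$-th component of $d\chi_\gamma^{-1}\big(W(x)-\chi(\gamma)\big)$ is
$$\phi_a\prod_{b\ne a}\Big(1+\frac{\phi_b}{\gamma_b-\gamma_a}\Big).$$
Apply this operator to a partition function $Z$, divide by $Z$, and set the negative powers of $x$ to zero. The Taylor coefficients of the resulting equation are exactly the recursion above. This is the dictionary of [BBCCN, §5] and [BKS].

Thus the recursion is symmetric if and only if some partition function satisfies, coefficient by coefficient,
$$Z^{-1}W(x)Z-\chi(\gamma)\in L'_\gamma.\tag{4.1}$$
Symmetry up to genus $g$ corresponds to (4.1) up to order $\hbar^g$.

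### 4.2. Sufficiency

Assume condition 3 of Theorem A. Put $\lambda=(\Lambda_1,\Lambda_2-\Lambda_1,\dots)$ and $q=\sum_aQ_a$. Note that $q=0$ if $\Lambda_0=0$. Apply Lemma 2.3 with $\mathfrak m=\bigoplus_j\mathfrak{gl}_{\lambda_j}$, $\sigma_0=1$ and $\nu_0=(q,0,\dots,0)$. This is the tensor product construction of [BBCCN], with a shift as in [BBKN].

The series $\sum_iu^iW^i(x)$, with $W^0=1$, is multiplicative over the blocks. At level $k$, at most $k$ blocks are excited. A block which is not excited contributes $1$, or $1+qu$ if it is the first. By concavity, the level $k$ part of $\sum_iu^iW^i(x)v$ has degree at most $\Lambda_k$ in $u$.

By (2.2) and Lemma 2.3, there are no further relations in $\operatorname{gr}M$. So $M$ is standard, with graph $Y=L_\Lambda\cap\{c_{1,0}=0\}$. Its system consists of $W^1_0-\hbar^{1/2}q$ and the modes whose symbols vanish on $L_\Lambda$.

We check the hypotheses of Lemma 2.4. Clearly $L_\gamma\subseteq Y\subseteq L'_\gamma$. The vector $d\chi_\gamma(\gamma)=(i\,e_i(\gamma))_i$ lies in the coordinate subspace $Y$, so $\chi(\gamma)\in Y$. The constant multiples of $\hbar^{1/2}$ vanish because $d\chi_\gamma(Q)\in L_\Lambda$.

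The resulting partition function satisfies (4.1), since $L_\Lambda\subseteq L'_\gamma$. Hence 3 implies 1.

### 4.3. Necessity in genus zero

Assume (4.1) in genus zero. The forms $c_{i,k}$ with $k\le0$ vanish on $L'_\gamma$, except for $c_{1,0}$, which $\rho_{F_0,0}$ kills anyway. By Proposition 3.1 and (2.2), $\ker\rho_{F_0,0}$ is the ideal of $L_\Lambda$, where $\Lambda_k=\lambda_1+\dots+\lambda_k$ for a partition $\lambda$ of $r$.

The linear space $L_\Lambda$ contains $\chi(\gamma)$ and is contained in $\chi(\gamma)+L'_\gamma$. Therefore
$$L_\gamma\subseteq L_\Lambda\subseteq L'_\gamma.\tag{4.2}$$
With Section 4.2, this proves Theorem A for $Q=0$.

### 4.4. Necessity for arbitrary residues

We need a form of the dispersionless Gelfand–Dickey bracket. Write
$$P=\prod_a(u+\gamma_a)=\sum c_{j,l}x^lu^{r-j},\qquad [f,g]=\partial_uf\,\dot g-\dot f\,\partial_ug.$$

**Lemma 4.1.** *Put $\alpha=r-i+1$ and $G=x^{-k}u^{-\alpha}P$. Let $G_+$ and $G_-$ be the parts of $G$ with nonnegative and negative powers of $u$, and let $G^0$ be its coefficient of $u^0$. The Hamiltonian vector field of $c_{i,k}$ satisfies*
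$$x^{-k}u^{-\alpha}\,\delta P=[G_-,G_+]+\alpha\,u^{-1}\dot G^0\,G.\tag{4.3}$$

*Proof.* We have $G_+(-\gamma_a)=x^{-k}\partial e_i/\partial\gamma_a$. So $\delta\gamma_a=\dot G_+-\dot\gamma_a\,\partial_uG_+$, evaluated at $u=-\gamma_a$. Hence $\delta P$ and $[P,G_+]$ agree at the roots of $P$. Now
$$[P,G_+]=x^ku^\alpha[G_-,G_+]+P\,\big(\alpha u^{-1}\dot G_+-k\,\partial_uG_+\big).$$
Subtract $P$ times the polynomial part of the last factor. What remains has degree less than $r$, so it equals $\delta P$. This is (4.3). ∎

Assume now (4.1) up to genus one. Keep $\lambda$ and $\Lambda$ from (4.2), and let $p$ be the number of parts of $\lambda$.

**Step 1: a classical 2-jet.** Modulo $\hbar^{3/2}$, the quantum correction in (4.1) depends only on $F_0$. By Section 4.3 the problem with $Q=0$ has a solution, with the same $F_0$. Let $F_1^\circ$ be its genus one part, and set
$$\mathcal F=F_0+\epsilon F_{1/2}+\epsilon^2(F_1-F_1^\circ).$$
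Let $\mathfrak p_n$ be the kernel of $\rho=\rho_{\mathcal F,\epsilon Q}$ modulo $\epsilon^n$. Subtracting the two genus one equations shows that $\mathfrak p_3$ contains all linear forms vanishing on $L'_\gamma$.

Since $\chi(\gamma)\in L_\Lambda$, the Newton polygon shows that a product of more than $\Lambda_k$ of the $\gamma_a$ has valuation greater than $k$. Hence
$$c_{j,l}\ \text{ vanishes on }L'_\gamma\ \text{ unless } l\ge0\text{ and }j\le\Lambda_l+1.\tag{4.4}$$
In particular $\mathfrak p_3$ contains $c_{2,0}$ and all $c_{1,l}$ with $l<0$. As $c_{1,0}$ is central, $\mathfrak p_3$ is stable under bracket with the Virasoro mode $\frac12\sum_lc_{1,l}c_{1,-l}-c_{2,0}$. So it is graded by level.

For $0\le k<p$ put $\xi_k=c_{\Lambda_k+1,k}$, and write $\rho(\xi_k)=\epsilon\eta_k+O(\epsilon^2)$. Put $\eta_p=0$. The $\eta_k$ lie in the domain $\mathbb C[[t]]$, and $\eta_k|_{t=0}=\xi_k(d\chi_\gamma(Q))$.

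Let $S$ be the set of $k<p$ for which the coordinate vector dual to $\xi_k$ is not in $L'_\gamma$. If $k\in S$, some linear combination of the $\xi_l$ involving $\xi_k$ vanishes on $L'_\gamma$. By the grading, $\xi_k\in\mathfrak p_3$.

An *edge* is a maximal interval of $[0,p]$ on which $\Lambda$ is affine. Call it *null* if $\eta_l=0$ at all its integer points.

**Step 2: if $k\in S$, $k\ge1$ and $\lambda_k-\lambda_{k+1}\le1$, then $k$ lies on a null edge.**

Suppose more generally that $0<k<p$ and $\xi_k\in\mathfrak p_n$, with $n=2$ or $3$. Apply (4.3) to $\xi_k$, modulo $\mathfrak p_n$. Give $u$ weight $1$ and $x$ weight $m$, where $\lambda_{k+1}\le m\le\lambda_k$. By (4.4) and concavity, $G$ has only weights $\ge-1$. The same is true of the left side of (4.3), because $\mathfrak p_n$ is closed under brackets. So the parts of weight $-2$ and $-3$ on the right side vanish.

*(i) The point $k$ is interior to an edge.* Take $m=\lambda_k$ and $T=xu^{-m}$. The part of $G$ of weight $0$ is $C+O(\epsilon)$, and the part of weight $-1$ is $\epsilon u^{-1}\Xi+O(\epsilon^2)$. Here
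$$C=\sum_l\rho_{F_0,0}(c_{\Lambda_l,l})\,T^{l-k},\qquad\Xi=\sum_l\eta_lT^{l-k},$$
with $l$ running over the edge and $c_{0,0}=1$. All these coefficients of $C$ are nonzero, since $\ker\rho_{F_0,0}$ is the ideal of $L_\Lambda$.

Let subscripts $>$ and $<$ select positive and negative powers of $T$. The terms of weight $-2$ and order $\epsilon$ give
$$\dot C_>\,\Xi_<-\dot C_<\,\Xi_>=\delta_{m,1}\,\alpha\,\eta_{k-1}T^{-1}C.$$
The lowest power of $T$ in $T^{-1}C$ cannot occur on the left, so both sides vanish. Since $\dot C_>$ and $\dot C_<$ are nonzero,
$$\Xi_<=0\iff\Xi_>=0.\tag{4.5}$$
This used only $\eta_k=0$.

If $k\in S$, the terms of weight $-3$ and order $\epsilon^2$ give $\dot\Xi_>\Xi_<=\Xi_>\dot\Xi_<$. Comparing top coefficients, one of $\Xi_>$, $\Xi_<$ is zero. By (4.5) the edge is null.

*(ii) $k\in S$ and $\lambda_k=\lambda_{k+1}+1$.* Take $m=\lambda_k-\frac12$. The only terms of $G$ of negative weight are $\xi_{k-1}x^{-1}u^{\lambda_k-1}$ and $\xi_{k+1}xu^{-\lambda_k}$, the second being absent if $k+1=p$. Both have weight $-\frac12$, and $\dot G^0$ has positive weights. The part of weight $-2$ gives $\eta_{k-1}\eta_{k+1}=0$.

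So $\eta_{k'}=0$ for a neighbour $k'$ of $k$. If $k$ and $k'$ are the two ends of an edge, that edge is null. Otherwise $k'$ is interior to an edge ending at $k$. Then one of the two series in (4.5), taken at $k'$, is $\eta_kT^{\pm1}=0$, and again the edge is null.

**Step 3: the profile.** Let $S'$ be the union of $S$, the null edges and $[p,\infty)$. Put $\widetilde\Lambda_k=\Lambda_k$ for $k\in S'$, and $\widetilde\Lambda_k=\Lambda_k+1$ otherwise.

Concavity of $\widetilde\Lambda$ at $k\geq 1$ is clear if $k\notin S'$, if $k\ge p$, or if $\lambda_k-\lambda_{k+1}\ge2$. In the remaining cases $k$ lies on a null edge, by Step 2. If $\lambda_k-\lambda_{k+1}=1$, at least one neighbour of $k$ is in $S'$. If $\lambda_k=\lambda_{k+1}$, both are. So $\widetilde\Lambda$ is a profile.

We have $L_{\widetilde\Lambda}\subseteq L'_\gamma$ because $S\subseteq S'$. We have $d\chi_\gamma(Q)\in L_{\widetilde\Lambda}$ by (4.4) and the vanishing of $\eta_k$ on $S'$. Thus 2 implies 3, and Theorem A is proved. ∎

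### 4.5. Proof of Corollary B

(a) Here $L_\gamma=L'_\gamma\cap\{c_{1,0}=0\}$. So the criterion says that $L_\gamma=L_\Lambda$ for a profile with $\Lambda_0=0$.

The derivative $\partial e_i/\partial\gamma_a$ has valuation exactly $s(i-1)/r$. Indeed, put $b=\gcd(r,s)$. Up to a nonzero factor, its leading coefficient is the coefficient of $y^{i-1}$ in $(1-y^{r/b})^b/(1-y)$, which is nonzero. Hence the smallest coordinate lattice containing $L_\gamma$ is given by $\Lambda_k=\min(r,\lceil kr/s\rceil)$. The recursion is symmetric exactly when this sequence is concave and the two lattices have the same index.

If $b=1$, the indices agree by (2.1). For $s\le r+1$, concavity is equivalent to $r\equiv\pm1\bmod s$, by [BBCCN, Proposition B.1]. For $s>r+1$ it fails, since $\Lambda_1=1$ and $\Lambda_r<r$.

If $b>1$, the first $s$ increments of $\Lambda$ have period $s/b$. Concavity forces them to be equal, so $s\mid r$. In that case $L_\Lambda$ has index $r(s-1)/2$. By (2.1), $\delta(\gamma)\ge r(s-1)/2$, with equality if and only if $\tau_{s+1}\ne0$.

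(b) Let $\varphi$ be the piecewise linear function with $\varphi(0)=0$ and slope $r_\mu/s_\mu$ on successive intervals of length $s_\mu$, constant afterwards. Valuations show that $L_\gamma$ is supported on $i-1<\varphi(k)$, and $L'_\gamma$ on $i-1\le\varphi(k)$. The first inclusion is an equality by (2.1) and Pick's formula. So is the second, since $\dim L'_\gamma/L_\gamma=d$.

There are finitely many profiles. So symmetry for generic $Q$ of sum zero means that one profile works for all such $Q$. Equivalently, the following sequence is concave:
$$\Lambda_0=0,\qquad\Lambda_k=\min(r,\lfloor\varphi(k)\rfloor+1)\quad(k\ge1).$$

Over a middle branch, the first increment is $\lfloor r_\mu/s_\mu\rfloor$ and the last is $\lceil r_\mu/s_\mu\rceil$. This forces $s_\mu=1$. Over the first branch, the first and last increments coincide, so all are equal. Their sum is $r_1+1$, hence $s_1\mid r_1+1$. In the same way $s_d\mid r_d-1$.

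Conversely, under these conditions the increments are $(r_1+1)/s_1$ repeated $s_1$ times, then $r_2,\dots,r_{d-1}$, then $(r_d-1)/s_d$ repeated $s_d$ times. They are weakly decreasing. ∎

## 5. The $\mathcal W(\mathfrak{so}_{2N})$ and exceptional Airy structures

### 5.1. The Coxeter twist

Let $\sigma$ be a Coxeter element, and let $\gamma=x^{s/h}\gamma_0$ for an eigenvector $\gamma_0$. Since $\gcd(s,h)=1$, it is regular. Only the invariant of degree $h$ is nonzero on $\gamma$, and it is a multiple of $x^s$. Put
$$n_i=\lfloor sm_i/h\rfloor,\qquad\text{so that}\quad\sum_in_i=\frac{\ell(s-1)}2=\delta(\gamma).$$
Valuations give $L_\gamma\subseteq\bigoplus_ix^{n_i+1}\mathcal O$, and the index shows that this is an equality.

**Lemma 5.1.** *A standard module of type $\mathbf n$ gives an Airy structure. Conversely, if a system of modes is an Airy structure, then it has type $\mathbf n$ and its graph is some $Y_w$. In particular $2\delta_w=\ell(s-1)$.*

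*Proof.* In a system of type $\mathbf n$, each $R_{i,k}$ has level less than $s$. So it involves only coordinates which vanish at $\chi(\gamma)$. Its symbol has no linear term, since equal degrees have equal $n_i$. Lemmas 2.2 and 2.4 now give the first claim.

Conversely, the degree one condition says that the graph passes through $\chi(\gamma)$ with tangent space $L_\gamma$. This fixes the type. The ideal $\ker\rho_{F_0,0}$ contains the equations of the graph, and the free coordinates are independent modulo it. So it is the ideal of the graph, and Proposition 3.1 applies. ∎

We will need $\delta_w$ in type $D_N$. Attach to $w$ a partition $\mu$ of $2N$: a positive $m$-cycle contributes two parts $m$, and a negative $m$-cycle contributes one part $2m$. Let $o(w)$ be the number of positive cycles of odd length, and $\operatorname{neg}(w)$ the number of negative cycles. Put $\|\mu\|=\sum_j(j-1)\mu_j$.

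**Lemma 5.2.** *We have $2\delta_w=\|\mu\|-o(w)-\operatorname{neg}(w)$. If $\mu$ has at most $s+1$ parts, the equation $2\delta_w=N(s-1)$ is equivalent to*
$$\Sigma+o(w)+\operatorname{neg}(w)=\frac{s+1}2\,\mu_{s+1},\qquad\Sigma:=\sum_{j=1}^{s-1}\frac{j(s-j)}2(\mu_j-\mu_{j+1}).\tag{5.1}$$

*Proof.* Let $\mu$ have $p$ parts, and let $w$ have $b$ positive cycles of even length. For general $\eta\in\mathfrak t_w^{>0}$, consider the $2N$ series $\pm\eta_a$. The difference of two of them has the smaller of their valuations, with one exception. Each positive cycle of even length $m$ gives $2m$ ordered pairs with valuation $2/m$ instead of $1/m$.

The sum over ordered pairs is therefore $2\|\mu\|+2N-p+2b$. It also equals $2\sum_\alpha\operatorname{val}\alpha(\eta)+p$. Now use (2.1), together with $\dim\mathfrak h^w=o(w)+b$ and $p=2o(w)+2b+\operatorname{neg}(w)$. Summation by parts gives (5.1). ∎

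### 5.2. Ideals from the Pfaffian

The field $\Pi(x)=J_1(x)\cdots J_N(x)$ belongs to $\mathcal W(\mathfrak{so}_{2N})$. Following Lukyanov and Fateev [LF], we obtain the other generators from its operator product with itself. Put $y=\sqrt{x/x'}+\sqrt{x'/x}$ and $\tau=y^2-4$. In an untwisted Fock module, Wick's theorem gives
$$\mathsf R(x,x'):=\tau^N\,\Pi(x)\Pi(x')=\prod_{a=1}^N\big(1+\tau:\!J_a(x)J_a(x')\!:\big).$$
Define $U^i$ by $\mathsf R=\sum_i\tau^i\,U^i(\sqrt{xx'})$, so that $U^0=1$. Then $U^i(x)=\sum_kU^i_{-k}x^k$ is a sum of fields of $\mathcal W(\mathfrak{so}_{2N})$. It has degree $2i$ and symbol $e_i(\gamma_1^2,\dots,\gamma_N^2)$.

*Proof of Theorem D.* Apply Lemma 2.3 with the following blocks.

- For an even part $2m$, take $\mathfrak{so}_{2m}$ with $\nu_0=(\frac12,\dots,\frac12,0)$. Let $\sigma_0$ change the sign of the last coordinate.
- For a pair of odd parts $m,m$, take $\mathfrak{gl}_m$. Let $\nu_0$ have one entry $0$, and $\frac{m-1}2$ entries equal to each of $\pm\frac12$.

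The number of even parts is even, so $\sigma_0\in\mathsf W$. Write
$$\mathsf R(x,x')v=\sum_{k\ge0}(xx')^{k/2}\,\mathsf R_k(y).$$
By locality $\mathsf R$ is symmetric, so $\mathsf R_k$ is a polynomial in $y$ of parity $k$.

*Degree.* The Pfaffian of a block of the first kind sends $v$ to $O(x^{1/2})$. That of a block of the second kind sends it to $O(x)$. Hence $\Pi(x)v=O(x^{p/2})$, and the exponents of $x$ and $x'$ in $\mathsf Rv$ are at least $p/2-N$. Therefore $\deg\mathsf R_k\le2N-p+k$.

*Divisibility.* The series $\mathsf R$ is multiplicative over blocks. At level zero, a boson of weight $\pm\frac12$ contributes $y^2/4$, an untwisted boson of weight $0$ contributes $1$, and a twisted boson contributes $y/2$. So the level zero term is proportional to $y^{2m-1}$ for a block of the first kind, and to $y^{2m-2}$ for a block of the second kind.

For a block of the second kind, write $\prod_a(1+uJ_a(x))v=E_0(u)v+xE_1(u)+\cdots$. Its level one term is
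$$y\tau\sum_a\nu_aJ_{a,-1}v\prod_{b\ne a}(1+\tau\nu_b^2)=\frac y2\big(E_1(u)E_0(-u)+E_1(-u)E_0(u)\big),\qquad u^2=-\tau,$$
where $\nu=\nu_0+\kappa\nu_1$. The right side involves only modes of $\mathcal W(\mathfrak{gl}_m)$, so it specializes to $V$. There $E_0(\pm u)=(y/2)^{m-1}$, and the level one term is divisible by $y^{m-1}$.

Thus each part $\lambda_j$ supplies a factor $y^{\lambda_j-1}$, and each unit of level removes at most one such factor. For $k\le p$, the polynomial $\mathsf R_k$ is therefore divisible by $y$ to the power
$$\sum_{j>k}(\lambda_j-1)=2N-p+k-\Lambda_k.$$
By parity it is divisible by $y^{\beta_k}$, and the quotient is a polynomial in $\tau$ of degree at most $\lfloor\Lambda_k/2\rfloor$. Expanding $(1+\tau/4)^{-\beta_k/2}\mathsf R_k$ in $\tau$ shows that all the operators of Theorem D annihilate $v$.

*No further relations.* Let $w$ have a negative cycle on each block of the first kind and a positive cycle on each block of the second kind. Exactly $o(w)$ of the $\Lambda_k$ are odd. So the symbols of our operators define a coordinate subspace of $x\mathcal O^N$ of codimension
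$$\sum_{k=1}^{p-1}\Big(N-1-\Big\lfloor\frac{\Lambda_k}2\Big\rfloor\Big)+\frac p2-1=\frac{\|\lambda\|+o(w)-p}2=\delta_w.$$
By Lemma 2.3 this subspace contains $Y_w$, so it equals $Y_w$. By the same lemma, $M$ is standard. Lemma 2.2 finishes the proof. ∎

The type $\mathbf n$ of Section 5.1 corresponds to $p=s+1$ and $\lfloor\Lambda_j/2\rfloor=\lfloor\lceil jh/s\rceil/2\rfloor$ for $j\le s$. For odd $k\ge3$, these conditions hold for the following partitions, where exponents denote multiplicities:
$$\lambda=(k^{s-1},k-1,2)\ \text{ if }2N-1=ks,\qquad\lambda=(k+1,k^{s-1},2)\ \text{ if }2N-3=ks.$$
For $s=2N-1$, take $\lambda=(1^{2N})$. This gives two of the three families in Theorem C.

### 5.3. Ideals from Levi subalgebras

The classical part of the next argument is close to the computation of parabolic Hitchin images by Baraglia and Kamgarpour [BK].

**Proposition 5.3.** *Let $s<h$. Suppose that a real $\nu\in\mathfrak h$ has centralizer $\mathfrak l$ with exponents $n_1,\dots,n_\ell$, zeros included. Suppose also that $\nu$ is regular for a reductive subalgebra $\mathfrak m\supseteq\mathfrak h$ whose Coxeter element $w$ satisfies $2\delta_w=\ell(s-1)$. Then there is a standard module of type $\mathbf n$.*

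*Proof.* Take $M$ from Lemma 2.3, with $\sigma_0=1$, $\nu_0=0$ and $\nu_1=\nu$. Let $D_k$ be the number of monomials of level $k$ in the free coordinates. This is also the dimension at level $k$ of the vacuum module of $\mathcal W(\mathfrak l)$.

Since $\nu$ is central in $\mathfrak l$, the Fock vector of weight $\kappa\nu$ generates under $\mathcal W(\mathfrak g)\subseteq\mathcal W(\mathfrak l)$ a space of dimension at most $D_k$ at level $k$. Ranks can only drop under specialization, so $\dim M_k\le D_k$. By Lemma 2.3, it now suffices to show that the free coordinates are algebraically independent on $Y_w$.

Assume $\nu$ dominant. Let $\mathfrak u$ be the sum of the root spaces positive on $\nu$, put $X=\mathfrak u+x\mathfrak g[[x]]$, and extend $\chi$ to $\mathfrak g$. For $\kappa\ne0$, each element of $\kappa\nu+X$ is conjugate to an element of $\kappa\nu+x\mathfrak l[[x]]$. So the polynomials of level $k$ in the $c_{i,l}$ span at most $D_k$ dimensions on $\kappa\nu+X$. By specialization the same holds on $X$.

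Grade $\mathfrak g[x^{\pm1}]$ by height, with $\deg x=h$. Let $\Gamma$ be the cyclic element of degree one, that is, the sum of the simple root vectors and $x$ times a lowest root vector. We use three facts due to Kostant [Ko].

- The centralizer of $\Gamma$ is free over $\mathbb C[x^{\pm1}]$ on the elements $\Gamma_i=\nabla P_i(\Gamma)$, of degrees $m_i$.
- The values of the $\Gamma_i$ at $x=0$ are linearly independent.
- The one of degree $s$, which we call $\Gamma'$, is regular semisimple.

The roots of $\mathfrak l$ have height at most $\max n_i<s$, so $\Gamma'\in X$. The elements $x^{-n_i}\nabla P_i(\Gamma')$ are independent, commute with $\Gamma$, and have degrees strictly between $0$ and $h$. They therefore form a basis of $\bigoplus_i\mathbb C\Gamma_i$. It follows that $d\chi_{\Gamma'}$ maps $x\mathfrak g[[x]]$ onto $\bigoplus_ix^{n_i+1}\mathcal O$.

So the free coordinates are independent on $\chi(X)$. By the dimension bound they generate its coordinate ring, and $\overline{\chi(X)}$ has codimension $\sum n_i$.

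Finally, $\mathfrak u$ contains a regular nilpotent element of $\mathfrak m$. The Kostant section of $\mathfrak m$ through this element shows that $Y_w\subseteq\overline{\chi(X)}$. Both varieties are irreducible of the same codimension, so they are equal. ∎

**The case $N=ks$, with $s\geq 3$ odd.** Each of $0,\dots,s-1$ occurs $k$ times among the $n_i$. These are the exponents of $\mathfrak{gl}_s^{\oplus k}$. Take
$$\mathfrak m=\mathfrak{gl}_{2k}^{\oplus(s-1)/2}\oplus\mathfrak{so}_{2k}.$$
Let $\nu$ have entries $\pm1,\dots,\pm k$ on each $\mathfrak{gl}_{2k}$, and $1,\dots,k$ on $\mathfrak{so}_{2k}$. Then $\mathfrak l\cong\mathfrak{gl}_s^{\oplus k}$. We have $\mu=((2k)^{s-1},2k-2,2)$ if $k\ge2$, and $\mu=(2^{s-1},1,1)$ if $k=1$. In both cases (5.1) holds.

**The case $\mathfrak e_7$, $s=7$.** Here $\mathbf n=(0,1,\dots,6)$. Take $\nu=\varpi_2$ in Bourbaki's numbering, so that $\mathfrak l$ has type $A_6$. The roots of height $7$ are
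$$1122100,\quad1112110,\quad0112111,\quad0112210,\quad1111111.$$
They are orthogonal except for the last two, and each takes the value $1$ on $\nu$. So they define a subalgebra $\mathfrak m$ of type $A_2+3A_1$ for which $\nu$ is regular.

On a general element of $\mathfrak t_w^{>0}$, the $96$ roots not orthogonal to $A_2$ have valuation $\frac13$. The other $30$ form an $A_5$ containing the $3A_1$, and have valuation $\frac12$. Thus $2\delta_w=32+15-5=42$, as required.

With the cases $s=1$ and $s=h+1$ from [BBCCN], this proves the existence part of Theorem C.

### 5.4. Characterization of the admissible values of $s$

By Lemma 5.1, we may assume that some $Y_w$ is a graph of type $\mathbf n$. Let $m$ be the largest order of an eigenvalue of $w$, and let $E$ be the eigenspace of $\zeta_m=e^{2\pi\mathbf i/m}$.

**Lemma 5.4.** *We have $\min_i(n_i+1)/d_i=1/m$, and the minimum is attained exactly $\dim E$ times. If it is attained only at $i$, then $\zeta_{d_i}\in\mathbb Q(\zeta_m)$.*

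*Proof.* The inclusion $\mathbb C[Y_w]\subseteq\mathbb C[\mathfrak t_w^{>0}]$ preserves degree and level. In the larger ring, the smallest ratio of level to degree is $1/m$, and the elements with this ratio form $\mathbb C[E]$. Those in the smaller ring form the image of $\mathbb C[\mathfrak h]^{\mathsf W}$ in $\mathbb C[E]$, which has Krull dimension $\dim E$. This image is also the polynomial ring on the free coordinates of ratio $1/m$. The first claim follows.

In the last case, the invariants take the same values at $\eta$ and $\zeta_{d_i}\eta$ for $\eta\in E$. So these vectors are conjugate under $\mathsf W$. We may choose $\eta\neq0$ defined over $\mathbb Q(\zeta_m)$, and the claim follows. ∎

If $s>h$, all the ratios are at least $1$. Then $w=1$ and $2\delta_w=\ell h$, which forces $s=h+1$. From now on let $1<s<h$.

**Type $E$.** For $s<h/2$, the cases other than $(\mathfrak e_7,7)$ are as follows.

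| $\mathfrak g$ | degrees $d_i$ | $s$ | $(n_i+1)_i$ | $\min_i\frac{n_i+1}{d_i}$ |
|---|---|---|---|---|
| $\mathfrak e_6$ | 2, 5, 6, 8, 9, 12 | 5 | 1, 2, 3, 3, 4, 5 | 3/8 |
| $\mathfrak e_7$ | 2, 6, 8, 10, 12, 14, 18 | 5 | 1, 2, 2, 3, 4, 4, 5 | 1/4 |
| $\mathfrak e_8$ | 2, 8, 12, 14, 18, 20, 24, 30 | 7 | 1, 2, 3, 4, 4, 5, 6, 7 | 2/9 |
| $\mathfrak e_8$ | as above | 11 | 1, 3, 5, 5, 7, 7, 9, 11 | 7/20 |
| $\mathfrak e_8$ | as above | 13 | 1, 4, 5, 6, 8, 9, 10, 13 | 5/12 |

Lemma 5.4 excludes all of them. In the second row, the minimum is attained only at $d_i=8$, and $\zeta_8\notin\mathbb Q(\zeta_4)$.

For $h/2<s<h$ the minimum is $\frac12$. It is attained only when $m_i$ is odd and $m_i(2s-h)<h$. This happens at most twice, and only once for $\mathfrak e_7$. So $w$ is a product of $j\le2$ orthogonal reflections, and
$$2\delta_w=\tfrac12\big(|\Phi|+|\Phi^w|\big)-j.$$
This equals $50$ or $40$ for $\mathfrak e_6$, $92$ for $\mathfrak e_7$, and $182$ or $148$ for $\mathfrak e_8$. None of these is divisible by the rank, which contradicts Lemma 5.1.

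**Type $D$.** If $s=3$, coprimality already gives $3\mid N$ or $3\mid2N-1$. So let $s\ge5$.

On $Y_w$, the polynomial $P=\prod_a(u^2-\eta_a^2)$ lies in the lattice (2.2) attached to $\mu$. At the point $\chi(\gamma)$ it equals $u^{2N}+c\,x^su^2$ with $c\ne0$. Hence $\mu_1+\dots+\mu_s\ge2N-2$. Since $\mu$ has an even number of parts, it has at most $s+1$ parts, and $\mu_{s+1}\le2$. We now solve (5.1).

*Case $\mu_{s+1}=0$.* Then $\mu_s=0$ and $\Sigma=0$, which is absurd.

*Case $\mu_{s+1}=1$.* Then $\mu_s=1$ and $o(w)\ge1$. If $\Sigma=0$, we get $s=2N-1$. Otherwise $\Sigma=\frac{s-1}2$ and $\operatorname{neg}(w)=0$. The parts then come in equal pairs, so $\mu=(2^{s-1},1,1)$ and $s=N$.

*Case $\mu_{s+1}=2$.* Give $u$ weight $1$ and $x$ weight $2$. If all cycles of $w$ were positive, the part of $P$ of weight $2s+2$ would be the square of a binary form in $(u^2,x)$. This is a closed condition, so it would hold on all of $Y_w$. It fails at $\chi(\gamma)$, where that part is divisible by $u^2$ exactly once. Hence $\operatorname{neg}(w)\ge2$, and $\Sigma+o(w)\le s-1$.

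Say that $\mu$ has $\mu_j-\mu_{j+1}$ *steps* at position $j<s$. Then $h=\mu_1+\dots+\mu_s$ is congruent modulo $s$ to the sum of the positions of the steps. The bound on $\Sigma$ and the coprimality of $s$ and $h$ leave four possibilities.

- *One step, at $1$ or $s-1$.* Then $s\mid h\pm1$. Since $h\ge2s$, we have $s\ne h-1=2N-3$.
- *One step at $s-2$, or two at $s-1$.* Then $s\mid h+2$, so $s\mid N$.
- *$s=7$ and one step, at $3$ or $4$.* Then $\Sigma=s-1$, so $o(w)=0$. But $\mu$ has an odd part, a contradiction.
- *One step at $2$, or two at $1$.* Then $h=ks+2$ with $k=\mu_s$ even, and $\mu_1\in\{k+1,k+2\}$. Lemma 5.4 gives an $i$ with $d_i=(n_i+1)\mu_1$. The inequality $n_i+1>s(d_i-1)/h$ becomes $(n_i+1)(s\mu_1-h)<s$. This forces $n_i=0$ and $d_i=\mu_1=k+1$. The only degree that can be odd is $N=ks/2+2$, which exceeds $k+1$, a contradiction.

This completes the proof of Theorem C. ∎

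**Question 5.5.** In types $D$ and $E$, which varieties $Y_w$ are graphs, and does each of these come from a standard module? By Proposition 3.1 and Lemma 2.4, this is the main step missing for arbitrary twists. Theorem D gives a positive answer for every $w$ of type $D$ with no positive cycle of even length.
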